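\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cH}{\mathcal H}
\newcommand{\pr}{\partial}
\newcommand{\bpr}{\bar\partial}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Isometries and Hidden Symmetries of General\\ Chiral Gauged WZW Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The target space symmetries of chiral gauged WZW models are determined for a semisimple group with independent left and right subgroups, both at leading order and for the all-order metric. The isometry algebra is proved to be the sum of the normalizers of the two subalgebras. When these subalgebras act completely reducibly, generators are obtained for the Killing tensors of every rank. For a simple group the metric is shown to determine the level and the gauging. As a result, an asymmetric model can be transformed into a symmetric one if and only if its two subalgebras are conjugate.
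\end{abstract}

\newpage

Gauged WZW models supply curved string backgrounds that come with an exact conformal field theory, the two dimensional black hole \cite{W} being the best known example. The chiral gauging of Chung and Tye \cite{CT} differs from the vector and axial ones in two ways. It removes no coordinates, and it allows unrelated subgroups on the left and on the right. The target space for $SL(2,\mathbb R)$ was obtained in \cite{KK}. Sfetsos \cite{S} gave the background for a general group, proposed its form to all orders in $1/k$ and solved the geodesic equations. The Hamiltonian for two different subgroups was written down by Sfetsos and Tseytlin \cite{ST}.

The symmetries of such a background can be hard to see in its metric. Kar, Kumar and Sengupta \cite{KKS} studied the $SL(2,\mathbb R)$ model with $SO(1,1)$ gauged on the left and $U(1)$ on the right. They found a hidden Killing vector, and a complex change of coordinates which leads to the symmetric model of \cite{KK}. Their analysis is at leading order and covers the Killing vectors associated with chiral currents \cite{RV}. It leaves open whether there are other isometries or Killing tensors, what happens for larger groups, and whether an asymmetric model is always a symmetric one in disguise. Complete answers of this type are known for some homogeneous metrics on a compact group. D'Atri and Ziller \cite{DZ} found the isometries of the naturally reductive ones, and Nienhaus \cite{N} and Jentsch \cite{J} have recently found all Killing tensors of the bi-invariant ones. The gauged backgrounds, however, are in general inhomogeneous, indefinite and singular.

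In this paper we answer these questions for general groups and subgroups. We first list the chiral currents of every spin, in statement (A) below. This is a short extension of what is known for ordinary cosets. The main results are statement (B), which gives all the Killing vectors and Killing tensors, and statement (C), which gives all the coordinate transformations between two such backgrounds. Both are local, make no assumption about the torsion or the dilaton, and hold at finite level. They rest on one new step: every Killing tensor of the gauged metric is shown to be a Killing tensor of the ungauged metric as well.

Let $\g$ be the complexified Lie algebra of a connected real semisimple group, and let $G$ be the simply connected complex group with this algebra. We absorb the level into a non-degenerate invariant form $\ip{\cdot}{\cdot}$ on $\g$. The model is defined by \cite{CT}
\begin{equation}
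S=S^{WZW}+\frac1{2\pi}\int d^2z\,\Big[\ip{A}{U^{-1}\bpr U}+\ip{\bar A}{\pr U\,U^{-1}}+\ip{\bar A}{UAU^{-1}}\Big],
\label{action}
\end{equation}
with $A$ in a subalgebra $\h_R$ and $\bar A$ in a subalgebra $\h_L$. The action $S^{WZW}$ has the kinetic term $\frac1{4\pi}\ip{U^{-1}\pr U}{U^{-1}\bpr U}$ and the field equation $\bpr(\pr U\,U^{-1})=0$.

Throughout, $\h_L$ and $\h_R$ are nonzero, the form is non-degenerate on each of them, and neither contains a nonzero ideal of $\g$. For simple $\g$ the last condition only says that they are proper. We write $\m_L$ for the orthogonal complement of $\h_L$, $P_L$ for the projection on $\h_L$, and $\fc_L$ for the set of elements of $\m_L$ which commute with $\h_L$. Since $[\h_L,\m_L]\subset\m_L$, the normalizer of $\h_L$ in $\g$ is
\begin{equation}
\n_L=\h_L\oplus\fc_L .
\end{equation}
The same notation is used on the right.

In terms of the combinations
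\begin{equation}
\psi=\pr U\,U^{-1}+UAU^{-1},\qquad \bar\psi=U^{-1}\bpr U+U^{-1}\bar A\,U,
\end{equation}
the gauge field equations say that $\psi\in\m_L$ and $\bar\psi\in\m_R$. They determine $A$ and $\bar A$ wherever the pairing $M(u,v)=\ip{u}{UvU^{-1}}$ between $\h_L$ and $\h_R$ is non-degenerate, which requires equal dimensions. Eliminating the gauge fields gives the dilaton $\Phi=-\ln\det M+\mathrm{const}$. If $\psi,A,\bar\psi,\bar A$ are regarded as one-forms on the group, the metric is
\begin{equation}
ds^2=\ip{\psi}{\psi}-\ip{A}{A}=\ip{\bar\psi}{\bar\psi}-\ip{\bar A}{\bar A}.
\label{metric}
\end{equation}

The inverse metric is simpler. For a covector $p$ at $U$, define the left and right momenta $x,y\in\g$ by
\begin{equation}
\ip{x}{v}=p(vU),\qquad \ip{y}{v}=p(Uv),\qquad y=U^{-1}xU .
\end{equation}
Either $(U,x)$ or $(U,y)$ may be used as coordinates on $T^*G$. The tangent vectors $vU$ with $v\in\m_L$ and $-Uu$ with $u\in\h_R$ have $(\psi,A)=(v,0)$ and $(0,u)$ respectively. They are thus the frame dual to $(\psi,A)$, and the geodesic Hamiltonian of (\ref{metric}) is
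\begin{equation}
\cH=C-\tfrac12\ip{x}{Q_Lx}-\tfrac12\ip{y}{Q_Ry},\qquad C=\tfrac12\ip{x}{x}=\tfrac12\ip{y}{y},
\label{ham}
\end{equation}
with $Q_L=P_L$ and $Q_R=P_R$. Here $C$ is the Hamiltonian of the ungauged, bi-invariant metric. The all-order metric of \cite{S,ST} has the same form, with each projector multiplied by a ratio $(k+g_G)/(k+g_H)$ of levels shifted by dual Coxeter numbers.

To cover all cases at once, we let $Q_L$ be any symmetric map of $\g$ which has image $\h_L$ and commutes with $\ad\h_L$, and similarly for $Q_R$. By a \emph{background} we mean the metric defined by (\ref{ham}) near a point where $\cH$ is non-degenerate in $p$. The dimensions of $\h_L$ and $\h_R$ then need not be equal.

We look first at the chiral currents of the classical action (\ref{action}). Varying $U$ from the left and from the right, and separating the $\h$ and $\m$ components, one obtains \cite{S}
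\begin{equation}
\bpr\psi+[\bar A,\psi]=0,\qquad \pr\bar A=0,\qquad \pr\bar\psi-[A,\bar\psi]=0,\qquad \bpr A=0 .
\label{eom}
\end{equation}
So $\psi$ and $\bar\psi$ are classical parafermions \cite{BCR} up to Wilson lines. For ordinary cosets the invariants built from such fields form a $W$-algebra \cite{BK,BFH}. The corresponding statement here is the following.

\medskip\noindent
\textbf{(A)} \emph{A function $J$ of $U$ and of finitely many of its derivatives obeys $\bpr J=0$ on shell if and only if it depends only on the $\pr^j\psi$ and $\pr^jA$, $j\ge0$, and is invariant under the simultaneous rotation of all the $\pr^j\psi$ by $\h_L$. The currents with $\pr\bar J=0$ are described in the same way by $\bar\psi$, $\bar A$ and $\h_R$.}
\medskip

To see this, take $U$, $\pr^j\psi$, $\pr^jA$, $\bpr^j\bar\psi$ and $\bpr^j\bar A$ as the independent on-shell variables. If $J$ depended on a barred variable, $\bpr J$ would contain a barred variable of one order higher, with nothing to cancel it. On the remaining variables,
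\begin{equation}
\bpr U=U\bar\psi-\bar AU,\qquad \bpr\,\pr^j\psi=-[\bar A,\pr^j\psi],\qquad \bpr\,\pr^jA=0 .
\end{equation}
The coefficient of $\bar\psi$ in $\bpr J=0$ says that $J$ is invariant under $\delta U=Uv$ for all $v\in\m_R$. Now $\m_R+[\m_R,\m_R]$ is an ideal of $\g$. Its orthogonal complement is an ideal inside $\h_R$, and so vanishes. Hence $\m_R$ generates $\g$, and $J$ does not depend on $U$. The coefficient of $\bar A$ then gives the stated invariance. The converse and the other chirality follow from the same formulas.

At spin one, the currents are the components of $A$ and $\bar A$, of $\psi$ along $\fc_L$, and of $\bar\psi$ along $\fc_R$. Raising the index with (\ref{metric}) turns them into the generators of right multiplication by $\h_R$, left multiplication by $\h_L$, left multiplication by $\fc_L$ and right multiplication by $\fc_R$, in this order. Together these span $\n_L\oplus\n_R$.

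We now drop the requirement of chirality and ask for all the symmetries of the metric. A Killing tensor of rank $d$ is a function on phase space which is a homogeneous polynomial of degree $d$ in $p$ and Poisson commutes with $\cH$. It need only be defined over a small open set. Conserved functions of $x$ or of $y$ alone are familiar for Hamiltonians which are sums of a left and a right invariant part \cite{BJ}. We shall show that they account for everything.

\medskip\noindent
\textbf{(B)} \emph{In any background (\ref{ham}), every Killing tensor is a polynomial in $x$ and $y$, and the algebra of Killing vectors is exactly $\n_L\oplus\n_R$. Suppose in addition that $\h_L$ and $\h_R$ act completely reducibly on $\g$, as they always do when the real group is compact. Then the algebra of Killing tensors is generated by the components of $P_Lx$ and $P_Ry$, the $\h_L$-invariant polynomials in $x$, and the $\h_R$-invariant polynomials in $y$.}
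\medskip

We use a standard property of the Killing equation \cite{Wolf,BCEG}. Let $E$ be a column of functions of degree $d$ in $p$ which obeys $\{K,E\}=\Gamma E$. Here $K$ is a non-degenerate quadratic Hamiltonian and $\Gamma$ is a matrix linear in $p$, both holomorphic in $U$. This equation gives the symmetrized covariant derivative of $E$ in terms of $E$. Differentiated $d$ times, it expresses all derivatives of order $d+1$ linearly through those of lower order, whatever $\Gamma$ is. The derivatives up to order $d$ therefore obey a linear ordinary differential equation along any path.

It follows that the germs of solutions form a finite dimensional space, that smooth solutions on a real slice are analytic, and that a germ can be continued along any path on which $K$ stays non-degenerate. In particular we may work with holomorphic tensors on $G$.

The proof of (B) takes three steps. Fix a maximal torus $T\subset G$ with Lie algebra $\ft$. The first step is a fact about subalgebras.

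\medskip\noindent
(i) \emph{Let $\fl\subset\g$ be a subalgebra containing no nonzero ideal of $\g$, and let $\xi\in\ft$ be regular. As $g$ runs over $G$, the restrictions of $\ip{g\xi g^{-1}}{\cdot}$ to $\fl$ cover a nonempty open subset of $\fl^*$.}
\medskip

The differential of this map fails to be onto at $g$ exactly when some nonzero element of $\fl$ is orthogonal to $[\g,g\xi g^{-1}]$, that is, lies in $g\ft g^{-1}$. So we need one $g$ with $g^{-1}\fl g\cap\ft=0$. We may replace $\fl$ by its algebraic hull. The hull has the same derived algebra as $\fl$ \cite[\S7]{Bo}, and so it too contains no nonzero ideal. The intersection is now the Lie algebra of a subtorus of $T$. If it is nonzero, it contains the generator $\eta$ of a nontrivial homomorphism $\mathbb C^*\to T$, and there are only countably many such $\eta$.

Suppose that the intersection were nonzero for every $g$. Then $G$ would be a countable union of the algebraic sets $\{g:\,g\eta g^{-1}\in\fl\}$, and one of them would be all of $G$. The orbit of that $\eta$ would span a nonzero ideal inside $\fl$. This contradiction proves (i).

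For the second step, let $v=(v_L,v_R)\in\g\oplus\g$ act by $\delta U=v_LU-Uv_R$. We denote its generator on $T^*G$ by $D_v$. This is the Hamiltonian vector field of
\begin{equation}
\mu(v)=\ip{x}{v_L}-\ip{y}{v_R}.
\end{equation}
We denote the Hamiltonian vector field of $C$ by $Z$. Its flow is $U\to e^{sx}U$, with $x$ and $y$ fixed. The step is stated in a slightly more general form than (B) requires, since we shall use it again for (C).

\medskip\noindent
(ii) \emph{Let $\fl=\fl_L\oplus\fl_R\subset\g\oplus\g$, where neither summand contains a nonzero ideal of $\g$. Regard $\mu$ as taking values in $\fl^*$, and let $q$ be a quadratic form on $\fl^*$. Suppose that $K=C-q(\mu)$ is invariant under $\fl$ and non-degenerate near some point. Then every Killing tensor of $K$ near that point extends holomorphically to $T^*G$ and is annihilated by $Z$.}
\medskip

Arrange a basis of the rank $d$ Killing tensors of $K$ in a column $E$, of length $N$. Since $\fl$ preserves $K$, there is an $N$-dimensional representation $\rho$ of $\fl$ such that
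\begin{equation}
D_vE=\rho(v)E,\qquad v\in\fl .
\label{rep}
\end{equation}
At each point, the Hamiltonian vector field of $q(\mu)$ is $D_w$, where $w=dq(\mu)\in\fl$ is linear in $\mu$. The Killing equation for $K$ therefore takes the form
\begin{equation}
ZE=\rho(w)E .
\label{twist}
\end{equation}
This is an equation of the type described above, but for the Hamiltonian $C$, which is non-degenerate everywhere. The singularities of the gauged metric have disappeared from it. As $G$ is simply connected, $E$ extends to all of $T^*G$, where (\ref{rep}) and (\ref{twist}) continue to hold.

Consider now the points
\begin{equation}
U=g_1\,t\,g_2^{-1},\qquad x=g_1\xi g_1^{-1},\qquad y=g_2\xi g_2^{-1},
\label{param}
\end{equation}
with $g_1,g_2\in G$, $t\in T$ and $\xi\in\ft$. They are dense in $T^*G$. The flow of $Z$ is $t\to e^{s\xi}t$, and $w$ does not depend on $t$. Expand $E$ in a Laurent series in the characters of $T$,
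\begin{equation}
E=\sum_\chi t^\chi\,E_\chi(g_1,g_2,\xi),
\end{equation}
as in the usual non-resonance argument (for symmetric spaces, see \cite[Lemma 3.2]{J}). The coefficients are holomorphic on $G\times G\times\ft$, and (\ref{twist}) becomes $\chi(\xi)E_\chi=\rho(w)E_\chi$. If $E_\chi$ is not identically zero, then
\begin{equation}
\det\big[\chi(\xi)-\rho(dq(\mu))\big]=0
\label{det}
\end{equation}
on an open set, and hence for all $g_1$, $g_2$ and $\xi$.

Fix a regular $\xi$. Since $g_1$ and $g_2$ are independent, (i) shows that $\mu$ covers an open subset of $\fl^*$. The left side of (\ref{det}) is a polynomial in $\mu$, so it vanishes for every $\mu\in\fl^*$. Putting $\mu=0$ gives $\chi(\xi)^N=0$. This holds for all regular $\xi$, and so $\chi=0$. Thus $E$ is independent of $t$ and $ZE=0$, which proves (ii).

The third step solves the algebraic condition $\rho(w)E=0$ which remains of (\ref{twist}). We need it in two cases:
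\begin{equation}
\fl=0\oplus\g,\quad w=(0,-y);\qquad\qquad \fl=\h_L\oplus\h_R,\quad w=(Q_Lx,-Q_Ry).
\label{cases}
\end{equation}
In the second case we assume that $\h_L$ and $\h_R$ act completely reducibly on $\g$. Then $\fl$ is reductive in both cases, and $D_vw=[v,w]$ for $v\in\fl$.

\medskip\noindent
(iii) \emph{Let $E$ be a column of holomorphic functions on $T^*G$, of degree $d$ in $p$, which obeys (\ref{rep}) with $\rho$ completely reducible. If $ZE=0$ and $\rho(w)E=0$, then}
\begin{equation}
E=\sum_j u_j\,f_j(w).
\label{expand}
\end{equation}
\emph{Here the $f_j$ are columns of polynomials, and the $u_j$ are holomorphic functions on $T^*G$, polynomial in $p$, which are annihilated by $Z$ and by all $D_v$ with $v\in\fl$.}
\medskip

We use the following theorem of Kostant \cite{Ko}, in the same way as \cite{Pa,N}. Let $m$ be the dimension of the zero weight space of $\rho$. There are $m$ homogeneous, polynomial, equivariant maps $f_j$ from $\fl$ to the representation space which are linearly independent at every regular element of $\fl$. (An element is regular if its centralizer has minimal dimension.) Moreover the non-regular elements have codimension at least two. The theorem is stated for semisimple algebras. For reductive $\fl$ one applies it to the subspace on which the centre acts trivially.

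Equivariance gives $\rho(w)f_j(w)=0$. For generic $w$ the kernel of $\rho(w)$ has dimension $m$, so the $f_j(w)$ are a basis of it. The values of $w$ on $T^*G$ cover an open subset of $\fl$. This is clear in the first case, and follows from (i) in the second. Hence $E\wedge f_1(w)\wedge\dots\wedge f_m(w)$ vanishes identically, and (\ref{expand}) holds with unique holomorphic $u_j$ wherever $w$ is regular.

Each of the two components of $w$ is a linear map of $x$ or of $y$ onto the corresponding summand of $\fl$. The excluded set in $T^*G$ therefore has codimension at least two, and the $u_j$ extend across it by Hartogs' theorem. Being holomorphic and homogeneous in $p$, they are polynomials in $p$. Finally, apply $D_v$ and $Z$ to (\ref{expand}) and use $D_vf_j(w)=\rho(v)f_j(w)$ and $Zw=0$. The independence of the $f_j$ gives $D_vu_j=Zu_j=0$, and (iii) is proved.

We can now assemble the proof of (B). Take first the column $E$ of all rank $d$ Killing tensors of $C$, which are globally defined, and the first case of (\ref{cases}). Here $\rho$ is completely reducible because $\g$ is semisimple, and $\rho(w)E=ZE=0$. The $u_j$ are invariant under right translations, so they are polynomials in $x$. Hence every Killing tensor of $C$ is a polynomial in $x$ and $y$. This is the holomorphic form of the theorem of \cite{N,J}. By (ii) with $\fl=\h_L\oplus\h_R$, every Killing tensor of $\cH$ is a Killing tensor of $C$, and the first assertion of (B) follows.

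In particular, a Killing vector of $\cH$ is some $v\in\g\oplus\g$. The condition $D_v\cH=0$ reads
\begin{equation}
\ip{x}{[Q_L,\ad v_L]\,x}+\ip{y}{[Q_R,\ad v_R]\,y}=0 .
\end{equation}
By (\ref{param}), a polynomial in $x$ which is also a function of $y$ alone is $G$-invariant. But the variation of a quadratic form under $\g$ has no invariant component, so the two terms vanish separately. Thus $\ad v_L$ commutes with $Q_L$ and preserves its image, which means that $v_L\in\n_L$. Likewise $v_R\in\n_R$. Conversely, $\ad\h_L$ commutes with $Q_L$ by assumption. So does $\ad\fc_L$, because it annihilates $\h_L$ and preserves $\m_L$. The same holds on the right, and this proves the second assertion.

For the last assertion, let $E$ be the column of all rank $d$ Killing tensors of $\cH$. They span a subquotient of the space of degree $d$ polynomials on $\g\oplus\g$, so $\rho$ is completely reducible. Since $ZE=0$, eq.~(\ref{twist}) gives $\rho(w)E=0$, and the second case of (iii) applies. The entries of $f_j(w)$ are polynomials in $P_Lx$ and $P_Ry$. The $u_j$ are Killing tensors of $C$, hence polynomials in $x$ and $y$, and they are invariant under $\h_L\oplus\h_R$. By complete reducibility each $u_j$ comes from an invariant polynomial on $\g\oplus\g$. Such a polynomial is a sum of products of an $\h_L$-invariant of $x$ with an $\h_R$-invariant of $y$. Conversely, all the listed generators commute with each of the three terms in (\ref{ham}). This completes the proof of (B).

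Comparing (A) with (B), we see that at leading order every Killing vector of the metric is the sum of two chiral ones, one of each chirality. It leaves the action (\ref{action}) and $\det M$ invariant, and so it automatically preserves the torsion and the dilaton. The isometry algebra is also the same for the leading order metric and for the all-order one.

We next determine when two backgrounds are related by a change of coordinates, which may be real or complex. A right translation $U\to Uc$ takes the model $(\h_L,\h_R)$ to the model $(\h_L,c^{-1}\h_Rc)$. After such translations we may assume that the change of coordinates sends the identity to the identity.

\medskip\noindent
\textbf{(C)} \emph{Let $\g$ and $\g'$ be simple, and let $\varphi$ be a local isometry between two backgrounds (\ref{ham}) with $\varphi(1)=1$. Then there is an isomorphism $\sigma:\g\to\g'$, preserving the invariant forms, such that one of the following holds:}
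\begin{equation}
\begin{aligned}
\varphi(e^v)&=e^{\sigma v}, & (Q_L',Q_R')&=(\sigma Q_L\sigma^{-1},\,\sigma Q_R\sigma^{-1});\\
\varphi(e^v)&=e^{-\sigma v}, & (Q_L',Q_R')&=(\sigma Q_R\sigma^{-1},\,\sigma Q_L\sigma^{-1}).
\end{aligned}
\label{iso}
\end{equation}
\emph{If $\varphi$ is real, so is $\sigma$. Conversely, every map (\ref{iso}) is an isometry.}
\medskip

The converse is immediate from (\ref{ham}). For the direct statement, note that a real isometry between analytic metrics is analytic, so we may take $\varphi$ holomorphic. We use it to identify the two phase spaces locally, so that $\cH'=\cH$.

The differences $C-\cH$ and $C'-\cH'$ are both quadratic in the Killing vectors of this one metric. By (B) these Killing vectors form the algebra $\fl=\n_L\oplus\n_R$, and therefore
\begin{equation}
C'=C-q(\mu)
\end{equation}
for some quadratic form $q$ on $\fl^*$. The normalizers are proper because $\g$ is simple. Also $\fl$ preserves $C'$, since it is identified with $\n_L'\oplus\n_R'$. So (ii) applies to $K=C'$. It shows that the Killing vectors $\g'\oplus\g'$ of $C'$ are Killing vectors of $C$, and thus lie in $\g\oplus\g$. The two groups have the same dimension, so these two algebras of vector fields coincide.

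It follows that $C'$ is bi-invariant on $G$. Hence $C'=\lambda C$ and $q(\mu)=(1-\lambda)C$ for a constant $\lambda$. On the points (\ref{param}) with a fixed regular $\xi$, the function $C$ is constant, while $\mu$ covers an open set by (i). This forces $q=0$, and so $C'=C$.

The identification of $\g\oplus\g$ with $\g'\oplus\g'$ either preserves or exchanges the two simple summands. Composing $\varphi$ with $U\to U^{-1}$ if necessary, we may assume that it preserves them. Then $\varphi$ takes left generators to left generators by an isomorphism $\sigma$, which is real if $\varphi$ is. Since $\varphi(1)=1$, we get $\varphi(e^v)=e^{\sigma v}$. The equality $C'=C$ says that $\sigma$ preserves the forms.

Identifying $\g'$ with $\g$ through $\sigma$, the equation $\cH'=\cH$ reduces to
\begin{equation}
\ip{x}{(Q_L-Q_L')x}=\ip{y}{(Q_R'-Q_R)y}.
\end{equation}
Both sides must be $G$-invariant, so $Q_L-Q_L'=Q_R'-Q_R=\kappa\,\mathbf 1$ for a constant $\kappa$. Then $\ad\h_L$ commutes with $Q_L'$, and $\h_L$ normalizes $\h_L'$. If $\kappa$ were nonzero we would have $\g=\h_L+\h_L'$, and $\h_L'$ would be a proper nonzero ideal. Hence $\kappa=0$, which proves (C).

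The metric therefore fixes the group, the level and the two subalgebras, up to the operations in (\ref{iso}) and translations. These operations carry one action (\ref{action}) into the other, provided that the inversion is accompanied by $z\leftrightarrow\bar z$. So at leading order the metric also fixes the dilaton up to a constant and the torsion up to a sign.

Now let the second model in (C) be symmetric, with $\h_L'=\h_R'$. Undoing the translations, we find that $\h_L$ and $\h_R$ are conjugate. Conversely, if they are conjugate, a right translation makes them equal. We conclude, both for the leading order metric and for the all-order one, that \emph{for simple $\g$ an asymmetric model is locally isometric to a symmetric one if and only if $\h_L$ and $\h_R$ are conjugate by an inner automorphism}. The conjugation is in the real group for real coordinate transformations, and in $G$ if analytic continuation is allowed.

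As a first example, take the model of \cite{KKS}. There $\h_L$ is spanned by the Pauli matrix $\sigma_1$, $\h_R$ is spanned by $i\sigma_2$, and $U=e^{i\phi_L\sigma_2/2}e^{r\sigma_1/2}e^{i\phi_R\sigma_2/2}$. Both subalgebras are their own normalizers, so there are exactly two Killing vectors. One is the shift of $\phi_R$. The other is $\delta U=\frac12\sigma_1U$, or
\begin{equation}
(\delta r,\ \delta\phi_L,\ \delta\phi_R)=\Big(\cos\phi_L,\ -\sin\phi_L\coth r,\ \frac{\sin\phi_L}{\sinh r}\Big),
\end{equation}
which is the hidden isometry found in that paper. The $\h_L$-invariant polynomials in $x$ are generated by $\ip{x}{\sigma_1}$ and $C$, and similarly on the right. By (B), every Killing tensor is then a polynomial in the metric and these two vectors. The two subalgebras are conjugate in $SL(2,\mathbb C)$ but not in $SL(2,\mathbb R)$. This explains the equivalence with the symmetric model, extends it to the all-order metric, and shows that the analytic continuation cannot be avoided.

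The equivalence is special to rank one. Take $SU(3)$, with $\h_L$ and $\h_R$ spanned by single elements $u_L$ and $u_R$. By (\ref{metric}) the target space is eight dimensional and Lorentzian. Two such lines in the Lie algebra are conjugate exactly when they have the same value of
\begin{equation}
j(u)=\frac{(\Tr u^3)^2}{(\Tr u^2)^3},
\end{equation}
and $j$ is unchanged by the outer automorphism. By (C), at a given level the unordered pair $\{j(u_L),j(u_R)\}$ is a complete invariant of the background. This gives a two-parameter family of inequivalent geometries. Those with $j(u_L)\ne j(u_R)$ cannot be brought to a symmetric form even by a complex transformation.

For generic $u_L$ and $u_R$ this background has four commuting Killing vectors. By (B), the rank two Killing tensors are spanned by their products and by the six products $x_\alpha x_{-\alpha}$ and $y_\alpha y_{-\alpha}$ of opposite root components. The only quadratic relation between $x$ and $y$ is $\ip{x}{x}=\ip{y}{y}$ \cite[Theorem 4.2]{J}, and one further combination is the metric. So exactly four irreducible Killing tensors of rank two remain.

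Statement (B) also has a quantum counterpart. Let $\Delta$ be the wave operator obtained from (\ref{ham}) by replacing the momenta with vector fields. The principal symbol of a differential operator commuting with $\Delta$ is a Killing tensor, and each generator in (B), once symmetrized, commutes with $\Delta$. By induction on the order, in the completely reducible case these symmetrized generators produce all the differential operators which commute with $\Delta$.

Two questions are not settled here. We have classified equivalences under coordinate transformations only, and backgrounds that are distinct in this sense may still be related by duality. Also, eq.~(\ref{twist}) relies on the action of the gauged subalgebras on the target space, which is lost in the vector and axial gaugings. It would be interesting to find a replacement for it in those models.

\begin{thebibliography}{99}

\bibitem{W} E. Witten, Phys. Rev. \textbf{D44} (1991) 314.

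\bibitem{CT} S.-w. Chung and S.-H. H. Tye, Phys. Rev. \textbf{D47} (1993) 4546.

\bibitem{KK} S. Kar and A. Kumar, \emph{Target space structure of a chiral gauged Wess--Zumino--Witten model}, hep-th/9204011.

\bibitem{S} K. Sfetsos, \emph{Effective action and exact geometry in chiral gauged WZW models}, hep-th/9305074.

\bibitem{ST} K. Sfetsos and A. A. Tseytlin, \emph{Chiral gauged WZNW models and heterotic string backgrounds}, hep-th/9308018; see eq.~(3.12).

\bibitem{KKS} S. Kar, A. Kumar and G. Sengupta, \emph{Hidden isometry in a chiral gauged WZW model}, hep-th/9209068.

\bibitem{RV} M. Ro\v cek and E. Verlinde, \emph{Duality, quotients, and currents}, hep-th/9110053.

\bibitem{DZ} J. E. D'Atri and W. Ziller, Mem. Amer. Math. Soc. \textbf{18} (1979), no.~215.

\bibitem{N} J. Nienhaus, \emph{Hidden symmetries of Lie groups}, arXiv:2612.28311.

\bibitem{J} T. Jentsch, \emph{Killing tensors and moment-image normalization for classical and exceptional symmetric spaces}, arXiv:2612.11397.

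\bibitem{BCR} K. Bardakci, M. Crescimanno and E. Rabinovici, Nucl. Phys. \textbf{B344} (1990) 344.

\bibitem{BK} I. Bakas and E. Kiritsis, \emph{Target space description of $W_\infty$ symmetry in coset models}, hep-th/9211083.

\bibitem{BFH} J. de Boer, L. Feh\'er and A. Honecker, \emph{A class of W-algebras with infinitely generated classical limit}, hep-th/9312049.

\bibitem{BJ} A. V. Bolsinov and B. Jovanovi\'c, \emph{Integrable geodesic flows on Riemannian manifolds: construction and obstructions}, math-ph/0307015.

\bibitem{Wolf} T. Wolf, Comput. Phys. Commun. \textbf{115} (1998) 316.

\bibitem{BCEG} T. Branson, A. \v Cap, M. Eastwood and A. R. Gover, Int. J. Math. \textbf{17} (2006) 641.

\bibitem{Bo} A. Borel, \emph{Linear Algebraic Groups}, 2nd ed., Springer (1991).

\bibitem{Ko} B. Kostant, Amer. J. Math. \textbf{85} (1963) 327.

\bibitem{Pa} D. I. Panyushev, Publ. Res. Inst. Math. Sci. \textbf{43} (2007) 1199, Theorem 8.6.

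\end{thebibliography}

\end{document}
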